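# Existence and uniqueness of the topological transition in the periodically forced Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition from oscillations to rotations of the order parameter in the periodically forced Kuramoto model was found numerically, at coupling $K=5$, in [E. A. P. Wright, S. Yoon, J. F. F. Mendes and A. V. Goltsev, arXiv:2012.08882]. We prove that the reduced equations undergo this transition for every $K>2$, and we determine its place in the phase diagram. Rotations exist exactly above one critical detuning, which increases with the field strength. The transition line is analytic and starts at a unique triple point. Its asymptotic slope is $c/\sqrt{c^2-1}$, where $c(c+1)=K$. The critical limit cycle is strictly convex, hyperbolic and stable, so it shows no critical slowing down. We also exclude hysteresis outside a bounded set of parameters.

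## 1. Introduction

The Kuramoto model [1] is the standard description of synchronization in large populations of oscillators. Its response to a periodic field was studied by Sakaguchi [2] and by Antonsen et al. [3]. For Lorentzian frequencies, Ott and Antonsen [4] reduced the dynamics to a planar system. Childs and Strogatz [5] obtained its Hopf and saddle-node curves, and noted that some limit cycles wind around the origin while others do not. Wright et al. [6] computed the boundary between these two behaviors at $K=5$ and named it the Singular Point Oscillation-to-Rotation (SPOR) transition. Their computations showed nonzero curvature of the cycles, a finite relaxation time and no hysteresis. Related transitions occur for noisy identical oscillators [7] and for single forced oscillators [8], where Prants and Bonatto [9] described a triple point. We know of no proof of these properties for the Kuramoto model, and of no formula for the transition line.

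In this work, we prove the existence and uniqueness of the transition at every supercritical coupling, and derive its strong-field asymptotics. The main step is an exact identity for the curvature of the orbits, which forces every rotating or critical cycle to be stable. Curvature was used as a Dulac function for other planar systems by Gasull and Giacomini [10].

Section 2 introduces the model and its stationary states. Section 3 states and proves the phase diagram. Section 4 discusses the results and what remains open.

## 2. The Forced Kuramoto Model

The phases obey
$$\dot\theta_i=\omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i)+F\sin(\sigma t-\theta_i).\tag{1}$$
Let the frequencies be Lorentzian with center $\omega_0$ and unit width, and put $\Omega=\sigma-\omega_0$. In the frame of the field, the order parameter $z=x+iy=\rho e^{i\psi}$ satisfies the reduced equation [4,5]
$$\dot z=V(z)=\tfrac F2(1-z^2)+(h-i\Omega)z,\qquad h=\tfrac K2(1-\rho^2)-1.\tag{2}$$
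We fix $K>2$ and take $F,\Omega>0$. Negative $\Omega$ follows by complex conjugation. Solutions cannot leave the unit disc, since $\dot\rho=-1$ at $\rho=1$. Although $\psi$ is undefined at $z=0$, the field $V$ is regular there.

A *cycle* is a nonconstant periodic orbit in the disc. It is *rotating*, *critical* or *oscillating* if the origin lies inside, on or outside it. Rotating and critical cycles are called *enclosing*.

We use the hyperbolic geometry of the disc (cf. [11]), through the coordinates
$$u=\frac{1+\rho^2}{1-\rho^2},\qquad s=\sqrt{u^2-1},\qquad Z=X+iY=(1+u)z=se^{i\psi}.$$
Then $h=K/(1+u)-1$. Put
$$a=\frac K{1+u}-u,\qquad b=uh,\qquad g=s^2h=(u-1)(K-1-u).$$
With primes denoting $d/du$, we have $g'=a+b=K-2u$ and $(sh)'=a/s$. Eq. (2) becomes
$$\dot u=FX+g,\qquad \dot Z=Fu+(b-i\Omega)Z.\tag{3}$$
The functions $H=\Omega u+FY$ and $L=uH-\Omega=-s^2\dot\psi$ obey
$$\dot H=hL,\qquad \dot L=H\dot u+bL.\tag{4}$$
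The divergence with respect to the hyperbolic area form $\varpi=du\wedge d\psi$ is $K-2u$. A cycle therefore has Floquet multiplier $e^\Lambda$, where
$$\Lambda=\oint\operatorname{div}V\,dt=\oint(K-2u)\,dt .$$
We freely use standard planar theory [12]: the Poincaré–Bendixson theorem, Dulac's criterion, and the facts that a cycle surrounds an equilibrium and meets a transversal arc at most once.

By Eq. (3), equilibria correspond one-to-one to the roots $u>1$ of
$$W(u):=\frac{F^2u^2}{s^2}-b^2=\Omega^2 .$$
The Jacobian there has trace $K-2u$ and determinant
$$ab+\Omega^2/u^2=-s^2W'/(2u).\tag{5}$$
Define
$$\Omega_E(F)^2=\max_{u\ge K/2}W(u).\tag{6}$$
This is the boundary of entrainment, made up of the Hopf and saddle-node arcs of [5]. It is continuous and strictly increasing in $F$.

*For $\Omega\ge\Omega_E$ there is exactly one root in $(1,K/2]$, and $W'<0$ there.* To see this, note that $W(1^+)=+\infty$ and
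$$W'=2us^{-4}(-s^2gb'-F^2).$$
On $(1,K/2]$ the factor $s^2g$ is positive and increasing, and $-b'$ is increasing. So $W'$ changes sign at most once there, from negative to positive. If $W'(K/2)\ge0$, then $W$ increases just beyond $K/2$, so that $W(K/2)<\Omega_E^2$. The claim follows in either case.

The corresponding equilibrium is a source, or has imaginary eigenvalues. For $\Omega>\Omega_E$ it is a source and the only equilibrium, so every other solution tends to a cycle.

## 3. SPOR transition

**Theorem.** *Let $K>2$ and $c=(\sqrt{1+4K}-1)/2$. There are a number $F_*>0$ and a continuous, strictly increasing function $\Omega_C(F)$ with the following properties.*

*(i) A rotating cycle exists if and only if $\Omega>\Omega_C(F)$. It is unique, hyperbolic and stable, has winding number $-1$, and attracts every solution starting outside it.*

*(ii) For $F\le F_*$ we have $\Omega_C=\Omega_E$. There is no critical cycle, and the period of rotation diverges as $\Omega\downarrow\Omega_C$.*

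*(iii) For $F>F_*$ the function $\Omega_C$ is analytic and exceeds $\Omega_E$. If $\Omega_E<\Omega<\Omega_C$, every nonstationary solution tends to an oscillating cycle. A critical cycle exists exactly at $\Omega=\Omega_C$. It is hyperbolic and stable, and attracts every solution starting outside it. It continues analytically to an oscillating cycle below $\Omega_C$ and to the rotating cycle above, with*
$$\min\rho\sim C_F\,|\Omega-\Omega_C|,\qquad C_F>\frac{K-2}{4F}.$$

*(iv) For all $F$ we have $\Omega_C\le F\sqrt{K/(K-2)}$. As $F\to\infty$, the critical detuning, the critical period $T$ and the relaxation rate satisfy*
$$\Omega_C=\frac{cF}{\sqrt{c^2-1}}+O(F^{-1}),\qquad \frac1T=\frac{F}{2\pi\sqrt{c^2-1}}+O(F^{-1}),\qquad -\frac\Lambda T\to c(c-1).$$

*(v) Let $\Omega>\Omega_E$. If $F\le K+2\sqrt K$, or if $\Omega$ exceeds a constant $\Omega_1(K)$, there is exactly one cycle. It is hyperbolic and attracts every nonstationary solution.*

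First, we determine the shape of the cycles. The argument adapts the classical one for quadratic systems [13].

**Lemma 1.** *Every cycle has nonzero curvature and is strictly convex. It surrounds exactly one equilibrium, whose eigenvalues are not real. Along the cycle, $u$ has one maximum and one minimum.*

*Proof.* Consider a line $z_0+re$ with $|e|=1$. The normal component $P(r)=\operatorname{Im}(\bar eV(z_0+re))$ is a polynomial of degree at most two, because the cubic term of $V$ is radial. If the line meets a cycle it is not invariant, so $P\not\equiv0$.

Suppose the curvature vanishes at $z_0$, and take the tangent line there. Then $P(0)=P'(0)=0$, so $P=P_2r^2$ with $P_2\ne0$. The signed distance $d$ to the line obeys $\dot d=P_2r^2+O(d)$. Thus the cycle crosses the line at $z_0$, and crosses it in the same direction at every other meeting point. This is impossible for a closed curve. A simple closed curve with nonzero curvature is strictly convex.

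A line through an interior equilibrium is crossed twice, in opposite directions. So $P$ has exactly one zero on the chord, and that zero is simple. This excludes both a second interior equilibrium and a real eigenvector.

On a circle of constant $u$, the velocity $\dot u=Fs\cos\psi+g$ is positive on at most one arc and negative on at most one arc. The function $u(t)$ is analytic and nonconstant on the cycle. Hence all but finitely many of these circles are met at most twice, which proves the last claim. ∎

**Lemma 2.** *An enclosing cycle runs clockwise, with $L>0$ except at $z=0$. If one exists, then $F<\Omega$ and the disc contains exactly one equilibrium.*

*Proof.* By strict convexity, $\dot\psi\ne0$ on the cycle away from the origin. A rotating cycle crosses $\psi=0$, where $\dot\psi=-\Omega$. A critical cycle has $\dot z=F/2$ and $\ddot y=-\Omega F/2$ at the origin, so it runs clockwise and lies in $y\le0$. In both cases $\dot\psi<0$.

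The set $\{z\ne0:L\le0\}=\{z\neq 0: s/u\le-(F/\Omega)\sin\psi\}$ is connected, contains all equilibria and does not meet the cycle. It therefore lies inside the cycle. This requires $F<\Omega$, and Lemma 1 leaves room for only one equilibrium. ∎

Next, we bound the amplitude. For $F<\Omega$ and real $\lambda$, put
$$m=\frac F{\lambda+i\Omega},\qquad \ell=u-\operatorname{Re}(\bar mZ),$$
so that $|m|<1$. Using Eq. (3) and $g-bu=-h$, we find
$$2\ell=(1+u)\left(1-|m|^2+|z-m|^2\right),\tag{7}$$
$$\dot\ell=(b-\lambda)\ell-h+\lambda(1-|m|^2)u.\tag{8}$$
By Eq. (7), $\ell$ is positive and its sublevel sets are round discs. For $\lambda=0$ we have $\ell=H/\Omega$.

**Lemma 3.** *If $F<\Omega$, every cycle satisfies $1+u\le2K/(1-F^2/\Omega^2)$. An enclosing cycle satisfies $u\le2K-1$, that is, $\rho^2\le1-1/K$.*

*Proof.* Take $\lambda=K$ and put $\ell_*=K(1-|m|^2)$. Eq. (8) reads
$$\dot\ell=u(\ell_*-\ell)+1-\frac{K(1+\ell)}{1+u},$$
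and Eq. (7) gives $K/(1+u)\ge\ell_*/(2\ell)$. Let $M$ be the maximum of $\ell$ on the cycle, and suppose $M\ge1$. At the maximum,
$$0\le u(\ell_*-M)+1-\frac{\ell_*}M=(\ell_*-M)\Big(u-\frac1M\Big).$$
If $M>\ell_*$, this forces $u=M=1$. But $\dot\ell=-K|m|^2\ne0$ at the origin. Hence $M\le\max(1,\ell_*)\le K$, and Eq. (7) gives the first bound.

For an enclosing cycle, $M\ge\ell(0)=1$, because the sublevel sets are convex. Then $\ell\le\ell_*$, and Eq. (7) gives $1+u\le2K$. ∎

We can now compute the sign of the Floquet exponent.

**Lemma 4.** *Every enclosing cycle has $\Lambda<0$. There is at most one, and it attracts every solution starting outside it.*

*Proof.* Write $\bar zV=p+iq$, so that
$$p=\rho\dot\rho=h\rho^2+\tfrac F2x(1-\rho^2),\qquad q=\rho^2\dot\psi=-\Omega\rho^2-\tfrac F2y(1+\rho^2).$$
Let $I=\operatorname{Im}(\bar V\dot V)$, which is $|V|^3$ times the signed curvature. From
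$$\partial_zV=\tfrac K2-1-i\Omega-Fz-K\rho^2,\qquad \partial_{\bar z}V=-\tfrac K2z^2,$$
we obtain
$$I=-(\Omega+Fy)|V|^2+Kpq.$$
The second differential of $V$ is $D^2V(V,V)=-(F+K\bar z)V^2-2Kz|V|^2$. Therefore
$$\dot I=(\operatorname{div}V)I+\operatorname{Im}\big(\bar V\,D^2V(V,V)\big)=(\operatorname{div}V)I+|V|^2(Kq-F\dot y).$$
The relation $\rho^2\dot y=yp+xq$ gives
$$(1-\rho^2)F\dot y=-2(\Omega+Fy)p-2hq.$$
Combining these three formulas with $\rho^2|V|^2=p^2+q^2$ yields
$$\frac d{dt}\ln\frac{|I|}{1-\rho^2}=\operatorname{div}V+\frac{2q\,[(K-1)|V|^2-Kq^2]}{(1-\rho^2)\,I}.\tag{9}$$

On an enclosing cycle, $I<0$ and $q\le0$ by Lemmas 1 and 2. The bracket is at least $(K-1-K\rho^2)|V|^2$, which is nonnegative by Lemma 3. So the last term of Eq. (9) is nonnegative, and it vanishes only at isolated points. Integration over one period gives $\Lambda<0$.

All cycles surround the single equilibrium, so they are nested. Any cycle outside an enclosing one is enclosing, and hence attracting. Between two enclosing cycles, a nonperiodic orbit would tend in backward time to an attracting cycle, which is impossible. This proves uniqueness. The Poincaré–Bendixson theorem gives the last claim. ∎

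**Lemma 5.** *An enclosing cycle exists only if $\Omega>\Omega_E$.*

*Proof.* Put $u_0=K/2$. By Lemma 2 the equation $W=\Omega^2$ has one root, so it suffices to prove $W(u_0)<\Omega^2$. Suppose not.

Take $\lambda=b(u_0)$, and write the right side of Eq. (8) as $\mathcal N(u,\ell)$. Then
$$\mathcal N(u_0,\ell)=h(u_0)\left[u_0^2(1-|m|^2)-1\right]$$
has the sign of $\Omega^2-W(u_0)$, so it is nonpositive. Also $\mathcal N_{uu}=-2K(1+\ell)/(1+u)^3<0$. Hence
$$\dot\ell\le w\,(u-u_0),\qquad w:=\mathcal N_u(u_0,\ell),\tag{10}$$
with strict inequality for $u\ne u_0$.

The function $w$ is affine in $\ell$, with slope $\beta=b'(u_0)=K/(1+u_0)^2-1<0$. By Eq. (10), $w\exp[-\beta\int(u-u_0)\,dt]$ increases strictly along the cycle. Over one period the exponential is multiplied by $e^{\beta\Lambda/2}>1$. It follows that $w>0$ on the cycle. Since $\{w>0\}$ is a disc, $w>0$ inside the cycle as well. There
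$$\operatorname{div}_\varpi\big(w^{2/\beta}V\big)=2w^{2/\beta}\big[\dot\ell/w-(u-u_0)\big]$$
is negative almost everywhere. This contradicts Dulac's criterion. ∎

We now show that a cycle can pass through the origin in only one direction as the parameters vary. A critical cycle is hyperbolic, so it continues analytically in $(\Omega,F)$. Let $iy_0(\Omega,F)$ be the point near the origin where the continued cycle crosses the imaginary axis. The cycle is rotating for $y_0>0$ and oscillating for $y_0<0$.

**Lemma 6.** *At a critical cycle, $\partial_\Omega y_0>(K-2)/(4F)$ and $\partial_Fy_0<0$.*

*Proof.* Parametrize the cycle by $t\in[-T,0]$, with $z=0$ at both ends. All integrals below are over this interval. Put
$$\mu(t)=\exp\int_t^0(K-2u)\,dt',\qquad A=-\int\mu\dot u\,dt,\qquad B=\int\mu\dot Y\,dt .$$
Thus $\dot\mu=(2u-K)\mu$ and $\int\dot\mu\,dt=1-e^\Lambda>0$.

Let $\partial$ denote the derivative with respect to a parameter. The variational equation gives
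$$\frac d{dt}\big[\mu\,\varpi(V,\partial z)\big]=\mu\,\varpi(V,\partial V).$$
Here $\varpi(V,\partial_\Omega V)=-\dot u$ and $\varpi(V,\partial_FV)=-\dot Y$. At both ends, $\varpi(V,\partial z)=2F\,\partial y_0$. Therefore
$$2F(1-e^\Lambda)\,\partial_\Omega y_0=A,\qquad 2F(1-e^\Lambda)\,\partial_Fy_0=-B.\tag{11}$$
Integration by parts gives
$$A=\int(u-1)\dot\mu\,dt=2\int\mu\Big(u-\frac K2\Big)^2dt+\frac{K-2}2\,(1-e^\Lambda),$$
which proves the first inequality.

For the second, Eq. (3) gives $\frac d{dt}(\mu\dot u)=F\mu\dot X$. Both $\dot u$ and $X$ vanish at the ends, so $\int X\dot\mu\,dt=0$.

The integral of $(K-2u)\varpi$ over the interior of the cycle is zero. By Lemma 1, the cycle therefore crosses the circle $u=K/2$ at exactly two points. Both lie in $y<0$. The line through them is $\operatorname{Re}(\bar ez)=d$, with $\operatorname{Im}e<0$ and $d>0$. By convexity, $\operatorname{Re}(\bar ez)-d$ has the sign of $u-K/2$ along the cycle. Since $Z=(1+u)z$, so does $\operatorname{Re}(\bar eZ)-d(1+K/2)$. Multiplying by $\dot\mu$ and integrating, we get
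$$(\operatorname{Im}e)\int Y\dot\mu\,dt>d\,(1+K/2)(1-e^\Lambda)>0 .$$
Hence $B=-\int Y\dot\mu\,dt>0$. ∎

To make this local statement global, we need to control limits of cycles.

**Lemma 7.** *Take enclosing cycles whose parameters converge to $(\Omega,F)$, with $F>0$. A subsequence converges to a closed convex invariant curve $\Gamma$. If $\Omega>\Omega_E$, then $\Gamma$ is an enclosing cycle. If $\Omega=\Omega_E$, then $\Gamma$ contains an equilibrium and the periods diverge. Every equilibrium on $\Gamma$ has $u>K/2$ and $W'(u)=0$.*

*Proof.* The enclosed regions are convex and lie in $u\le2K-1$. By Blaschke's selection theorem, a subsequence converges to a convex set. This set is invariant, and it contains the origin and the nonempty open set $\{L<0\}$. Let $\Gamma$ be its boundary.

A source cannot lie on $\Gamma$, because it has a neighborhood free of cycles for all nearby parameters. An equilibrium with nonreal eigenvalues cannot lie on $\Gamma$ either, because nearby orbits would turn across a supporting line. By Section 2, any equilibrium on $\Gamma$ thus has $u>K/2$. This forces $\Omega=\Omega_E$, and that value of $u$ maximizes $W$, so $W'(u)=0$. Cycles that approach an equilibrium on $\Gamma$ have diverging periods.

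If $\Gamma$ contains no equilibrium, it is an enclosing cycle, and $\Omega>\Omega_E$ by Lemma 5. ∎

**The threshold at fixed $F$.** Suppose first that $\Omega>F\sqrt{K/(K-2)}$. On $\{H\le\Omega\}$ we have $\rho\le F/\Omega$, and hence $h>0$. The same sign holds on the disc $\{H\le\Omega+\delta\}$ for small $\delta>0$. Since $L>0$ wherever $H>\Omega$, Eq. (4) shows that $\{H\ge\Omega+\delta\}$ is forward invariant and free of equilibria. It therefore contains a cycle. This cycle surrounds the complementary disc, which contains all equilibria and the origin, so it is rotating.

Let $\mathcal E$ be the set of $\Omega$ admitting an enclosing cycle. By Lemmas 5 and 7, it is a closed subset of $(\Omega_E,\infty)$. Rotating values are interior points of $\mathcal E$, by hyperbolicity. Values just above a critical one are rotating, by Lemma 6. Values just below a critical one are not in $\mathcal E$. Otherwise, by Lemmas 4 and 7, their enclosing cycles would converge to the critical cycle and coincide with its continuation, which is oscillating.

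Only two cases remain:

- $\mathcal E=[\Omega_C,\infty)$, where $\Omega_C>\Omega_E$ is the only critical value.
- $\mathcal E=(\Omega_E,\infty)$, with no critical value. We then set $\Omega_C=\Omega_E$.

This proves (i) and the bound in (iv).

Let $S$ be the set of $F$ for which the first case holds. By Eq. (11) and the implicit function theorem, $S$ is open and $\Omega_C$ is analytic on it, with
$$d\Omega_C/dF=B/A>0.\tag{12}$$
Near the transition $\min\rho\sim|y_0|$, so $C_F=\partial_\Omega y_0$. The remaining claims in (ii) and (iii) follow from Lemmas 4–7, once we show that $S=(F_*,\infty)$. We treat weak fields, strong fields and the endpoints of $S$ in turn.

**Weak fields.** Suppose $F<\max_u(sh)$. Then $\dot u>0$ on some circle of constant $u$, and this circle surrounds an equilibrium. For $\Omega>\Omega_E$ there is no other equilibrium, so a rotating cycle exists outside the circle. By Lemma 4, $F\notin S$.

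**Strong fields.** Put $\varepsilon=1/\Omega$, $\kappa=F/\Omega<1$ and $\tau=\Omega t$. Then
$$dz/d\tau=\tfrac\kappa2(1-z^2)-iz+\varepsilon hz.$$
At $\varepsilon=0$ this is a rigid hyperbolic rotation. Its center has $u=\gamma:=(1-\kappa^2)^{-1/2}$, and its period is $2\pi\gamma$. Let $z_e$ be the equilibrium that continues the center, and put
$$r=\frac{|z-z_e|}{|1-\bar z_ez|},\qquad C=\frac{1+r^2}{1-r^2}.$$

A circle of constant $r$ encloses area $2\pi(C-1)$. By the hyperbolic law of cosines, the mean of $u$ on it is $\gamma C+O(\varepsilon)$. To first order, the outward flux through it is therefore
$$\varepsilon\iint(K-2u)\,\varpi=2\pi\varepsilon(C-1)\,[K-\gamma(C+1)].$$
Multiplying by the period gives the area gained in one turn. Since $dC=(C^2-1)\,d\ln r$, the change of $\ln r$ in one turn is
$$\Delta(r)=2\pi\gamma\varepsilon\left[\tfrac K2(1-r^2)-\gamma+O(\varepsilon)\right].\tag{13}$$
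The bracket is analytic in $(r,\kappa,\varepsilon)$, including at $r=0$.

The unperturbed orbit through the origin has $C=\gamma$. After division by $\varepsilon$, the condition that the orbit from the origin closes is thus
$$K/(\gamma+1)-\gamma+O(\varepsilon)=0.$$
Its leading term has a simple zero at $\gamma=c$. So there is a locally unique analytic solution $\kappa(\varepsilon)$, with $\kappa(0)=\sqrt{c^2-1}/c$, and all large $F$ belong to $S$.

The equation is invariant under $(z,\tau,\varepsilon)\mapsto(-\bar z,-\tau,-\varepsilon)$. Hence $\kappa(\varepsilon)$ and the period in $\tau$ are even in $\varepsilon$. This gives the first two expansions in (iv). The time average of $u$ on the critical cycle tends to $c^2$. Thus $\Lambda/T\to K-2c^2=-c(c-1)$, which completes (iv).

**The triple point.** At a finite endpoint $F_1$ of a component of $S$, the monotone and bounded function $\Omega_C$ has a limit. By Lemma 7 this limit is $\Omega_E(F_1)$, since otherwise $F_1\in S$. We show that $F_1$ cannot be a right endpoint. Together with the two preceding steps, this gives $S=(F_*,\infty)$ and the continuity of $\Omega_C$.

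Suppose $F_1$ is a right endpoint. At the limiting parameters, the backward orbit of the origin lies on the curve $\Gamma$ of Lemma 7. It tends to an equilibrium with $u_*>K/2$ and $W'(u_*)=0$. Stars denote values at this equilibrium. Since $a<b$, Eq. (5) gives
$$a_*b_*=-\Omega^2/u_*^2,\qquad a_*<0<b_* .$$

The function $D(F)=\Omega_C(F)^2-W(u_*;F)$ is positive and tends to zero as $F\uparrow F_1$. So $D'(F_n)\le0$ along some sequence $F_n\uparrow F_1$. On a critical cycle, Eq. (4) gives
$$FB=\Omega A+\int\mu hL\,dt,\qquad \frac d{dt}\frac{\mu L}H=\mu\Big(\dot u-\frac{aL}H-\frac{hL^2}{H^2}\Big).$$
Here $0<1/H\le u/\Omega$, because $L\ge0$. Integrating the second identity and using Eq. (12), we obtain
$$\frac{FA}2D'=\int\mu L\left[\Omega h+\eta\Big(\frac aH+\frac{hL}{H^2}\Big)\right]dt,\tag{14}$$
where $\eta=F^2u_*^2/s_*^2-\Omega^2$ tends to $b_*^2$.

Pass to a subsequence as in Lemma 7. Near the finitely many equilibria on $\Gamma$, the divergence $K-2u$ is negative and bounded away from zero. The time spent elsewhere is bounded, since the cycles have bounded length and the speed there is bounded below. Hence $\mu(t)\le \mathrm{const}\cdot e^{\delta t}$ uniformly in $n$, for some $\delta>0$. By dominated convergence, Eq. (14) tends to the same integral over the limiting half-orbit $-\infty<t\le0$.

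On this half-orbit, $\psi$ decreases from $\psi_*$ to $-\pi$. Also $\cos\psi_*<0$, because $FX_*=-g_*<0$. Thus $\cos\psi\le\cos\psi_*$. Since $(sh)'=a/s<0$ for $u\ge u_*$, we get $\dot u=s(F\cos\psi+sh)<0$ whenever $u>u_*$. As $u\to u_*$ in backward time, it follows that $u\le u_*$ throughout.

Consequently $h\ge h_*>0$ and $a/H\ge a_*u_*/\Omega$. The bracket in Eq. (14) is therefore at least
$$\Omega h+b_*^2a_*u_*/\Omega=\Omega(h-h_*)\ge0 .$$
The integrand is strictly positive shortly before $t=0$. So the limit of Eq. (14) is positive, contradicting $D'(F_n)\le0$. This completes (ii) and (iii).

**Global attraction.** Finally, we prove (v). Let $\Omega>\Omega_E$, so that a cycle exists.

For large $\Omega$, the inequality $W(K/2)<\Omega^2$ keeps $\kappa$ bounded away from 1. By Lemma 3, all cycles then lie in a fixed compact part of the open disc. There Eq. (13) shows that $\Delta$ is strictly concave for small $\varepsilon$. Also $\Delta(0)>0$, since $z_e$ is a source. Hence $\Delta$ has at most one positive zero, and its slope there is negative.

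Now let $F\le K+2\sqrt K$. Eq. (2) has no equilibrium on the unit circle. At an equilibrium with $\rho>1$, the condition $p=0$ would give
$$F\ge K\rho+\frac{2\rho}{\rho^2-1}>K+K(\rho-1)+\frac1{\rho-1}\ge K+2\sqrt K .$$
So the source $z_e$ is the only equilibrium in the whole plane.

We use a version of the classical reduction to an Abel equation [14,15]. Write $z=z_e+re^{i\theta}$, now with $r$ any real number. Then
$$\dot r=r\left(\alpha_0+\alpha_1r-\tfrac K2r^2\right),\qquad \dot\theta=\beta_0+\beta_1r,$$
where the coefficients are trigonometric polynomials in $\theta$. By the chord argument in Lemma 1, $\beta_0$ never vanishes, and $\dot\theta$ has the sign of $\beta_0$ on every cycle. For $v=1/r$,
$$\frac{dv}{d\theta}=-\frac{\alpha_0v^2+\alpha_1v-K/2}{\beta_0v+\beta_1}.$$

Let $E(\theta)$ be the value of the numerator at $v=-\beta_1/\beta_0$. A zero of $E$ would give a second equilibrium. Moreover, $\beta_1(\theta+\pi)=-\beta_1(\theta)$, so $\beta_1$ vanishes somewhere, and there $E=-K/2$. Hence $E<0$ everywhere. Linearizing about a cycle gives
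$$\Lambda=-\int_0^{2\pi}\frac{\alpha_0}{|\beta_0|}\,d\theta+\int_0^{2\pi}\frac{E\,|\beta_0|}{(\beta_0v+\beta_1)^2}\,d\theta .$$
The first integral is the logarithmic growth per turn at the source, and is positive. So every cycle has $\Lambda<0$, and uniqueness follows as in Lemma 4. The theorem is proved. ∎

## 4. Discussion

In this paper we proved that, for every $K>2$, rotation of the order parameter begins on a single increasing curve in the $(F,\Omega)$ plane. For $F\le F_*$ it begins with infinite period, at the boundary of entrainment. For $F>F_*$ an oscillating phase intervenes, and rotation begins at a SPOR transition.

The theorem accounts for the observations of [6]. First, the curvature of a cycle never vanishes. Second, the relaxation rate is positive and analytic across the transition. Third, the mean cycling frequency in the original frame is $\sigma/2\pi+n/T$, where $n$ is the winding number [6]. It therefore drops by $1/T$ at the transition. By Lemma 7 this drop vanishes at the triple point, and by (iv) it grows linearly at strong fields.

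For $K=5$, the saddle-node curves end at a cusp with $F\approx3.4164$ [5], so Lemma 7 gives $F_*<3.42$. At $F=3.5$, Eq. (6) and (iv) give $3.66<\Omega_C<4.52$, consistent with the value $3.9075$ computed in [6]. Part (v) excludes hysteresis between oscillation and rotation for all $F\le9.47$. The asymptotic slope is about $1.205$.

The jump concerns the phase of the order parameter. Time averages of analytic functions of $z$ are analytic across the transition. One example is the population mean of $\dot\theta_i-\omega_i$, which equals $-Fy$ by Eq. (1).

Two limitations remain. In the bounded part of $\{\Omega>\Omega_E\}$ not covered by (v), we have not excluded additional oscillating cycles, which in the rotating phase would lie inside the rotating one. Parts (i)–(iv) hold there regardless. Also, as in [6], the results concern the reduced equation (2), and not finite populations or other frequency distributions.
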